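\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ab}{\bar{\alpha}}

\begin{document}

\title{A Short Proof of the Scaling Law for Caching in Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niesen, Shah, and Wornell showed that the caching capacity region of a random wireless network of $n$ nodes agrees with the routing region of a tree up to a factor $n^{o(1)}$. Their inner bound holds for path-loss exponents $\alpha>2$ and their outer bound for $\alpha>6$. We give short, self-contained proofs of both. The outer bound follows from the triangle inequality for the nuclear norm and one integration over a threshold. This argument loses only a polylogarithmic factor, allows arbitrary phases, and works for all $\alpha\geq4$. We also show that the outer bound is false for $2<\alpha<4$.
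\end{abstract}

\section{Introduction}

When a message is stored at several nodes of a wireless network, its destination can fetch it from any of them, or from many at once. Let $\lambda_{U,w}$ be the rate at which node $w$ requests a message stored at every node of the set $U$. The problem is to describe the arrays $\lambda$ that the network can serve. For large path-loss exponents, Niesen, Shah, and Wornell \cite{nsw} solved it in the scaling sense: the network behaves like a tree with prescribed edge capacities. This paper gives a simpler proof of their result.

\subsection{Related Work}

The tree is due to Niesen, Gupta, and Shah \cite{ngs}, who used it for unicast and multicast traffic. Their characterization covers all such traffic for $\alpha>5$, and balanced traffic for $\alpha>2$. The inner bound in \cite{nsw} is deduced from their achievability theorem.

The main work in \cite{nsw} is the outer bound. There, the capacity of a wireless cut is first estimated with an inequality from \cite{jov}. A unicast traffic pattern that nearly saturates the cut is then built and transferred to the tree, using both directions of the theorem in \cite{ngs}. Finally, cuts are related to flows through a directed graph with $2^n$ extra vertices, a reduction to a sum-rate problem, and the multicut theorem of \cite{gvy}.

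Outer bounds for $\alpha>4$ were known for uniform traffic \cite{lev} and for expected transport capacity \cite{xie}. Later work on caching, such as \cite{llc}, optimizes cache placement under random demands and uses replicated content for cooperative transmission. It concerns a common per-node rate rather than the whole region.

\subsection{Summary of Results}

We replace the converse of \cite{nsw} by two direct arguments.

First, we bound the capacity of a cut by the nuclear norm of a matrix. This norm is subadditive, so each entry of the channel matrix can be charged to a tree edge separating its two nodes. It remains only to count nodes near the boundary of one square. The irregular shape of the cut plays no role.

Second, we pass from cuts to flows by deleting the edges whose dual length exceeds a threshold, and integrating over the threshold. Since the tree has depth $O(\log n)$, this loses a factor $O(\log n)$.

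The resulting outer bound holds for $\alpha\geq4$, and an example shows that this range is exact. We also prove the inner bound for every $\alpha>2$ without appealing to an earlier scaling law.

Several ingredients are borrowed. Treating nearby receivers separately is done in \cite{olt,nsw}. Bounding a log-determinant through amplitudes rather than powers is in the spirit of \cite{lev}. Rounding dual lengths to cuts is the standard approach to flow-cut gaps \cite{lr}. Our inner bound is a streamlined combination of known schemes: spreading messages over squares \cite{ngs}, multi-hop relaying \cite{gup}, and bursty hierarchical cooperation \cite{olt} with cooperation only among receivers \cite{ol}.

\subsection{Organization}

Section \ref{sec:model} fixes the model, and Section \ref{sec:main} states the theorems. Section \ref{sec:proofs} proves them. The outer bound, in Sections \ref{sec:outer}--\ref{sec:flow}, can be read independently of the inner bound. Section \ref{sec:concl} concludes.

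\section{Network Model and Notation}
\label{sec:model}

The model is that of \cite{nsw}. The set $V$ consists of $n$ independent uniform points of $[0,\sqrt n]^2$, and $r_{u,v}$ denotes distance. At time $t$, node $v$ observes
\[
y_v[t]=\sum_{u\neq v}h_{u,v}[t]x_u[t]+z_v[t],
\qquad h_{u,v}[t]=r_{u,v}^{-\alpha/2}e^{\mathrm{i}\theta_{u,v}[t]},
\]
where $\alpha>2$ and the noises are independent standard complex Gaussians. At each time the phases are independent and uniform. The array of phases is either stationary and ergodic in $t$ (\emph{fast fading}) or constant in $t$ (\emph{slow fading}). All nodes know the current gains, and each node has average power at most one.

For every $U\subset V$ and $w\in V$ there is an independent message of rate $\lambda_{U,w}\geq0$, known to all nodes of $U$ and wanted by $w$. The \emph{caching capacity region} $\Lambda$ is the closure of the set of achievable $\lambda$.

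We write $\ab=\min\{\alpha,3\}$, and $\log$ has base two. The letter $K$ denotes a positive constant depending only on $\alpha$, which may change at each occurrence. Throughout, $n$ is large in terms of $\alpha$. The nuclear norm $\|A\|_*$ is the sum of the singular values of $A$, and $\|A\|_F$ is the Frobenius norm.

\section{Main Results}
\label{sec:main}

\subsection{Tree Graph and Linear Program}

Let
\[
L=\Big\lfloor\tfrac12\log n-\tfrac12\sqrt{\log n}\Big\rfloor,
\qquad a=2^{-L}\sqrt n=\Theta\big(2^{\sqrt{\log n}/2}\big).
\]
Thus $a=n^{o(1)}$, but $a$ grows faster than every power of $\log n$. Quarter the square $[0,\sqrt n]^2$ repeatedly, $L$ times. The smallest squares obtained have side $a$ and are called \emph{cells}. A square of this decomposition consisting of $m\times m$ cells is an \emph{$m$-block}, where $m$ is always a power of two.

The internal vertices of the undirected tree $G$ are the blocks, each joined to its four quarters. Its leaves are the nodes of $V$, each joined to its cell. For an edge $e$, let $V_e$ be the set of leaves below it. Let $s_e$ be the side length of the block directly below $e$, with $s_e=1$ if $e$ ends in a leaf. The capacity of $e$ is
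\[
c_e=s_e^{4-\ab}.
\]

A \emph{routing} of $\lambda$ splits each $\lambda_{U,w}$ among the paths in $G$ from the nodes of $U$ to $w$. The \emph{load} of an edge is the total rate of the paths using it. Let $\Lambda_G$ be the set of $\lambda$ having a routing with load at most $c_e$ on every edge $e$. Define
\[
\rho(\lambda)=\sup\{x\geq0:x\lambda\in\Lambda\},
\qquad
\phi(\lambda)=\sup\{x\geq0:x\lambda\in\Lambda_G\}.
\]
The second quantity is the value of the linear program in \cite{nsw}.

\subsection{Inner Bound}

\begin{theorem}\label{thm:inner}
Let $\alpha>2$. For both kinds of fading, with probability $1-o(1)$, all $\lambda$ satisfy
\[
\rho(\lambda)\geq a^{-\alpha-8}\phi(\lambda).
\]
\end{theorem}

Since $a=n^{o(1)}$, this gives \cite[Theorem 1]{nsw}.

\subsection{Outer Bound}

\begin{theorem}\label{thm:outer}
Let $\alpha\geq4$. For both kinds of fading, with probability $1-o(1)$, all $\lambda$ satisfy
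\[
\rho(\lambda)\leq K\log^{7/2}(n)\,\phi(\lambda).
\]
\end{theorem}

This contains \cite[Theorem 2]{nsw}, which assumes $\alpha>6$ and has a factor $n^{o(1)}$. The exceptional event here depends only on the node locations. Together, the two theorems give $n^{-o(1)}\Lambda_G\subset\Lambda\subset n^{o(1)}\Lambda_G$ for $\alpha\geq4$.

For smaller exponents, distant caches can beamform into a small square faster than the tree allows.

\begin{theorem}\label{thm:sharp}
Let $2<\alpha<4$. For both kinds of fading, with probability $1-o(1)$ there is a $\lambda$ with $0<\phi(\lambda)<\infty$ and
\[
\rho(\lambda)\geq n^{(\ab-2)(1-\alpha/4)-o(1)}\phi(\lambda).
\]
\end{theorem}

\section{Proofs}
\label{sec:proofs}

We assume from now on that
\begin{enumerate}
\item[(R1)] distinct nodes are at distance at least $1/n$;
\item[(R2)] each square of the unit grid contains at most $\log n$ nodes;
\item[(R3)] each cell contains a node.
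\end{enumerate}
By the union bound, these fail with probability at most $\pi/n$, $4n/\lceil\log n\rceil!$, and $ne^{-a^2}$, respectively. All three bounds tend to zero.

\subsection{Proof of Theorem \ref{thm:inner} (Inner Bound)}

We use one standard coding theorem \cite{lap}. On a channel $y=\beta x+z$ whose noise is stationary, ergodic, independent of the input, and of power at most $\sigma^2$, Gaussian codebooks of power $P$ achieve all rates below $\log(1+|\beta|^2P/\sigma^2)$. Codebooks and other shared randomness are drawn at random and fixed afterwards.

Choose one node in each cell as its \emph{relay}. A task specifies amounts of data to be moved between nodes. It \emph{takes time $\tau$} if, as $J\to\infty$, $J$ times these amounts can be delivered in $(\tau+o(1))J$ channel uses, with average power at most one per node and vanishing error probability. Times scale with the amounts, and they add when tasks are performed in sequence.

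In an \emph{$m$-shift}, every relay sends one bit to each of the at most four relays lying $m$ cells away in its row or column. Let $\tau(m)$ be the least time this takes. The following two lemmas reduce tree routing to shifts and bound the cost of a shift.

\begin{lemma}\label{lem:route}
Suppose that a task between relays, when routed on $G$, puts at most $\omega_m m^2$ bits on the edge above each $m$-block. Then it takes time at most $16\sum_m\omega_m\tau(m)$.
\end{lemma}

\begin{IEEEproof}
Move each message along its path in $G$, keeping it evenly divided among the relays of its current block. To go up from an $m$-block, each relay keeps a quarter of its share and sends a quarter to the relay in the same position of each sibling block. To go down, reverse this operation.

Four relays in corresponding positions together handle at most $4\omega_m$ bits, and any two of them are joined by at most one horizontal and one vertical step of $m$ cells. So all upward moves from $m$-blocks take time at most $8\omega_m\tau(m)$, and likewise all downward moves to them. Perform the upward moves in order of increasing $m$, then the downward moves in order of decreasing $m$.
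\end{IEEEproof}

\begin{lemma}\label{lem:shift}
With probability $1-o(1)$, we have $\tau(m)\leq a^{\alpha+5}m^{\ab-2}$ for all $m$.
\end{lemma}

\begin{IEEEproof}
Call a task \emph{local} if each cell has at most one sender, holding one bit for a node in the same or an adjacent cell. Divide the cells into $16$ classes by their coordinates modulo $4$, and let the classes transmit in turn at unit power. A receiver gets signal power at least $(3a)^{-\alpha}$. The interfering cells form rings $j=1,2,\dots$, where ring $j$ has at most $8j$ cells, all at distance at least $2ja$. The interference power is thus at most $\sum_j8j(2ja)^{-\alpha}\leq K$. Hence a local task takes time at most $Ka^\alpha$. Hopping from cell to cell gives
\begin{equation}\label{eq:hop}
\tau(m)\leq m\tau(1)\leq Ka^\alpha m.
\end{equation}
This proves the lemma for $\alpha\geq3$.

Now let $2<\alpha<3$, and let $B$ be the power of two in $[a,2a)$. For $m\geq B$ we shall show that
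\begin{equation}\label{eq:rec}
\tau(m)\leq K\log(n)\Big(a^{\alpha+4}m^{\alpha-2}+\sum_{m'<m/B}\tau(m')\Big).
\end{equation}
The lemma then follows by induction on $m$. Indeed, \eqref{eq:hop} covers $m<B$. For $m\geq B$, the induction hypothesis bounds the sum over powers of two in \eqref{eq:rec} by $Ka^{\alpha+5}(m/B)^{\alpha-2}$, and both $\log(n)/a$ and $\log(n)/B^{\alpha-2}$ tend to zero.

\emph{Transmission.} Put $k=m/B\leq m/4$. Divide the $k$-blocks into $16B^2$ classes, each a square lattice of spacing $4m$ cells. Fix a class and one of the four directions. Each block $C$ of the class sends to its translate $C'$ by $m$ cells, if that exists. We identify blocks with their sets of relays. All senders use independent Gaussian codewords of power
\[
P=(ma)^\alpha/k^2=a^\alpha B^2m^{\alpha-2}.
\]
Distances between $C$ and $C'$ lie in $[ma/2,2ma]$. The other active blocks form rings of at most $8j$ blocks at distance at least $2jma$ from $C'$. Therefore, for $u\in C$ and $v\in C'$,
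\begin{equation}\label{eq:power}
P\sum_{u'\text{ active}}|h_{u',v}|^2\leq K,
\qquad
Pg_u\geq2^{-\alpha},
\quad\text{where } g_u=\sum_{v\in C'}|h_{u,v}|^2.
\end{equation}

\emph{Decoding.} Each $v\in C'$ uses a dithered quantizer \cite{zf}. That is, it adds a shared uniform point of $[-\frac12,\frac12]^2$ to $y_v$ and rounds to the nearest Gaussian integer. Subtracting the dither gives $\hat y_v=y_v+q_v$, where $q_v$ is uniform on that square and independent of everything else. By \eqref{eq:power} the integers have bounded second moment, so $K$ bits per sample describe them with probability tending to one.

A decoder holding these samples computes, for each $u\in C$,
\[
g_u^{-1/2}\sum_{v\in C'}\overline{h_{u,v}}\,\hat y_v=g_u^{1/2}x_u+\tilde z_u.
\]
The noise $\tilde z_u$ is independent of $x_u$. Given the phases, its power is
\begin{equation}\label{eq:noise}
\frac76+\frac{P}{g_u}\sum_{u'\neq u\text{ active}}
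\Big|\sum_{v\in C'}\overline{h_{u,v}}h_{u',v}\Big|^2.
\end{equation}
For constants $\beta_j$ and independent uniform phases $\theta_j$, the quantity $|\sum_j\beta_je^{\mathrm{i}\theta_j}|^2$ has mean $\sum_j|\beta_j|^2$. Hoeffding's inequality, applied to the real and imaginary parts, shows that
\begin{equation}\label{eq:hoeff}
\Big|\sum_j\beta_je^{\mathrm{i}\theta_j}\Big|^2\leq16\ln(n)\sum_j|\beta_j|^2
\end{equation}
except with probability $4n^{-4}$. Under fast fading we use the mean. Under slow fading we use \eqref{eq:hoeff} simultaneously for all of the at most $n^3$ triples $(u,u',C')$. In both cases, \eqref{eq:power} and \eqref{eq:noise} bound the noise power by
\[
\frac76+\frac{K\log n}{g_u}\sum_{v\in C'}|h_{u,v}|^2\,P\sum_{u'\text{ active}}|h_{u',v}|^2\leq K\log n.
\]
The signal power is at least $2^{-\alpha}$, so each sender needs at most $K\log n$ channel uses per bit. We add silent periods to meet the power constraint, which multiplies the time by $P$. Over all classes and directions, the transmissions take time at most $KB^2P\log n$. This is the first term of \eqref{eq:rec}.

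\emph{Cooperation.} Each sender splits its data into $k^2$ equal parts, which are encoded separately and sent one after another. The $j$th relay of $C'$ is the decoder for the $j$th parts. It collects the corresponding samples from $C'$, decodes, and forwards the results to their destinations in $C'$.

Every $k$-block receives at most four transmissions. So in the collection round, and again in the forwarding round, each relay sends and receives at most $K\log n$ bits, all within its own $k$-block. Lemma \ref{lem:route} applies with $\omega_{m'}=K\log n$ for $m'<k$ and $\omega_{m'}=0$ otherwise. This gives the second term of \eqref{eq:rec}.
\end{IEEEproof}

To prove the theorem, take $\lambda\in\Lambda_G$ and split each message among its caches according to a routing that respects the capacities. The leaf edges have capacity one, so each node sends and receives at most one bit. By (R2), a cell has at most $Ka^2\log n$ nodes. Local tasks therefore move all data from the caches to their relays, and at the end from relays to destinations, in time $Ka^{\alpha+2}\log n$.

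Between relays, the edge above an $m$-block carries at most $(ma)^{4-\ab}$ bits. We may thus take $\omega_m=a^2m^{2-\ab}$ in Lemma \ref{lem:route}. By Lemma \ref{lem:shift}, the total time is at most
\[
Ka^{\alpha+2}\log n+16La^{\alpha+7}\leq a^{\alpha+8}.
\]
Hence $a^{-\alpha-8}\lambda\in\Lambda$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:outer} (Outer Bound)}
\label{sec:outer}

For a set $X$ of vertices of $G$, let $\partial X$ be the set of edges with exactly one end in $X$. Define the capacity of this cut and the demand entering it by
\[
c(X)=\sum_{e\in\partial X}c_e,
\qquad
\lambda(X)=\sum_{w\in V\cap X}\ \sum_{U\subset V\setminus X}\lambda_{U,w}.
\]

\begin{lemma}\label{lem:cut}
If $\alpha\geq4$ and $\lambda\in\Lambda$, then $\lambda(X)\leq K\log^{5/2}(n)\,c(X)$ for every $X$.
\end{lemma}

\begin{lemma}\label{lem:flow}
If $\lambda(X)\leq\kappa\,c(X)$ for every $X$, then $\lambda$ has a routing with load at most $4(L+1)\kappa\,c_e$ on every edge $e$.
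\end{lemma}

Since $L+1\leq\log n$, the two lemmas give $\Lambda\subset K\log^{7/2}(n)\Lambda_G$, which is the theorem. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:cut}}

Put $S=V\cap X$ and $T=V\setminus X$. The messages counted by $\lambda(X)$ are wanted in $S$, and no node of $S$ stores them. Reveal all other messages to everyone, and let the nodes on each side cooperate. The cut-set bound \cite[Theorem 15.10.1]{ct} and the Gaussian maximum-entropy inequality give
\begin{equation}\label{eq:cutset}
\lambda(X)\leq\sup\E\log\det(I+HQH^\dagger).
\end{equation}
Here $H$ is the channel matrix from $T$ to $S$. The supremum is over positive semidefinite input covariances $Q$, which may depend on the phases and satisfy $\E Q_{u,u}\leq1$. For slow fading, $H$ is fixed.

\emph{Counting.} Fix an edge $e$ and a scale $R\geq1$, and write $s=s_e$, which equals $c_e$ because $\alpha\geq3$. Consider the pairs of nodes at distance less than $2R$ with exactly one node in $V_e$. Let $M_{e,R}$ be the number of these pairs and $N_{e,R}$ the set of nodes occurring in them.

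Both nodes of such a pair are within $2R$ of the boundary of the block below $e$, or of the leaf if $e$ is a leaf edge. This neighborhood meets at most $KR(s+R)$ unit squares. By (R2), it contains at most $Ks\min\{s,R\}\log n$ nodes of $V_e$, and each of them has at most $KR^2\log n$ partners. Hence
\[
|N_{e,R}|\leq KR(s+R)\log n,
\qquad
M_{e,R}\leq Ks\min\{s,R\}R^2\log^2n.
\]
Since $(s+R)\min\{s,R\}\leq2sR$, we obtain
\begin{equation}\label{eq:count}
|N_{e,1}|\leq Kc_e\log n,
\qquad
\sqrt{M_{e,R}|N_{e,R}|}\leq Kc_eR^2\log^{3/2}n.
\end{equation}
For $u\in T$ and $v\in S$, the path from $u$ to $v$ contains an edge of $\partial X$. Choose one and call it $e(u,v)$. Exactly one of $u,v$ lies below it.

\emph{Near receivers.} Let $S_0$ be the set of nodes of $S$ at distance less than one from $T$. Let $H'$ be $H$ with the rows in $S_0$ removed. By the Hadamard--Fischer inequality,
\begin{equation}\label{eq:split}
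\log\det(I+HQH^\dagger)\leq
\sum_{v\in S_0}\log\big(1+(HQH^\dagger)_{v,v}\big)+\log\det(I+H'QH'^\dagger).
\end{equation}
By (R1), $(HQH^\dagger)_{v,v}\leq n^{\alpha+1}\operatorname{tr}Q$. Jensen's inequality then shows that each term of the sum has mean at most $\log(1+n^{\alpha+2})$. Every node of $S_0$ belongs to $N_{e,1}$ for some $e\in\partial X$. By \eqref{eq:count}, the whole sum has mean at most $K\log^2(n)\,c(X)$.

\emph{Far receivers.} Applying $\log(1+\sigma^2)\leq3\sigma$ to the singular values of $H'Q^{1/2}$ gives
\[
\log\det(I+H'QH'^\dagger)\leq3\|H'Q^{1/2}\|_*.
\]
Write $H'=\sum_{e,R}H_{e,R}$, where $e\in\partial X$ and $R\in\{1,2,4,\dots\}$. The matrix $H_{e,R}$ retains the entries with $e(u,v)=e$ and $R\leq r_{u,v}<2R$, and is zero elsewhere. At most $\log n$ values of $R$ occur.

This matrix has at most $M_{e,R}$ nonzero entries, each of modulus at most $R^{-\alpha/2}$. Also $H_{e,R}=H_{e,R}\Pi$, where $\Pi$ projects onto the coordinates in $T\cap N_{e,R}$. The Cauchy--Schwarz inequality $\|AB\|_*\leq\|A\|_F\|B\|_F$ yields
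\[
\|H_{e,R}Q^{1/2}\|_*
\leq\|H_{e,R}\|_F\|\Pi Q^{1/2}\|_F
\leq R^{-\alpha/2}\Big(M_{e,R}\sum_{u\in T\cap N_{e,R}}Q_{u,u}\Big)^{1/2}.
\]
By Jensen's inequality and \eqref{eq:count},
\begin{equation}\label{eq:piece}
\E\|H_{e,R}Q^{1/2}\|_*\leq Kc_eR^{2-\alpha/2}\log^{3/2}n.
\end{equation}
For $\alpha\geq4$ we have $R^{2-\alpha/2}\leq1$. Summing over $e$ and $R$ with the triangle inequality, we find that the last term of \eqref{eq:split} has mean at most $K\log^{5/2}(n)\,c(X)$. The lemma follows from \eqref{eq:cutset}. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:flow}}
\label{sec:flow}

Taking $X$ to be all of $G$ shows that $\lambda_{\emptyset,w}=0$, so routings of $\lambda$ exist. Their load vectors form a compact convex set. Let $D=2(L+1)$, so that every path in $G$ has at most $D$ edges.

Suppose that no load vector is coordinatewise at most $(2D\kappa c_e)_e$. By the separating hyperplane theorem, there are edge lengths $\mu_e\geq0$ such that every routing has $\mu$-weighted load greater than $2D\kappa\sum_ec_e\mu_e$. Let $d(U,w)$ be the distance from $U$ to $w$ under these lengths. Routing each demand along a shortest path gives
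\begin{equation}\label{eq:dual}
\sum_{U,w}\lambda_{U,w}\,d(U,w)>2D\kappa\sum_ec_e\mu_e.
\end{equation}

For $\eta>0$, delete all edges longer than $\eta$, and let $X_1,X_2,\dots$ be the remaining components. If $d(U,w)>D\eta$, then every path from $U$ to $w$ has lost an edge, so the component of $w$ is disjoint from $U$. Each deleted edge borders two components. Hence
\[
\sum_{U,w:\,d(U,w)>D\eta}\lambda_{U,w}
\leq\sum_i\lambda(X_i)
\leq\kappa\sum_ic(X_i)
=2\kappa\sum_{e:\,\mu_e>\eta}c_e.
\]
Integrating over $\eta\in(0,\infty)$ gives
\[
\frac1D\sum_{U,w}\lambda_{U,w}\,d(U,w)\leq2\kappa\sum_ec_e\mu_e,
\]
which contradicts \eqref{eq:dual}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:sharp}}

Choose $m$ so that $s=ma$ lies in $(\frac12n^{1-\alpha/4},n^{1-\alpha/4}]$. Since $2<\alpha<4$, this is possible and $s\leq\sqrt n/4$. Let $W$ be the $m^2$ relays of the lower left $m$-block, and let $U$ be the $n/(4a^2)$ relays of the upper right quadrant. Distances between $U$ and $W$ lie in $[\sqrt n/4,\sqrt{2n}]$.

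Set $\lambda_{U,w}=1$ for $w\in W$, and set all other demands to zero. Every route uses the edge above the block of $W$, so
\[
0<\phi(\lambda)\leq s^{4-\ab}/m^2=a^2s^{2-\ab}.
\]

In the wireless network, encode the message for $w$ as a Gaussian codeword $\xi_w$ of unit power. Each $u\in U$ knows all these codewords and sends the unit-power signal
\[
x_u=\frac1m\sum_{w\in W}e^{-\mathrm{i}\theta_{u,w}}\xi_w.
\]
Node $w$ receives $\xi_w$ with amplitude
\[
\frac1m\sum_{u\in U}r_{u,w}^{-\alpha/2}\geq\frac{n^{1-\alpha/4}}{Kma^2}\geq\frac1{Ka}.
\]
Its interference power is
\[
\frac1{m^2}\sum_{w'\neq w}\Big|\sum_{u\in U}h_{u,w}e^{-\mathrm{i}\theta_{u,w'}}\Big|^2
\leq K\log(n)\sum_{u\in U}r_{u,w}^{-\alpha}
\leq Kn^{1-\alpha/2}\log n\leq1.
\]
The first inequality holds in the mean under fast fading. Under slow fading it holds for all $w$ with probability $1-o(1)$, by \eqref{eq:hoeff} and a union bound over the pairs $(w,w')$. Treating interference as noise gives $\rho(\lambda)\geq1/(Ka^2)$. Thus $\rho(\lambda)/\phi(\lambda)\geq s^{\ab-2}/(Ka^4)$, as claimed. \hfill$\blacksquare$

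\section{Conclusions}
\label{sec:concl}

The converse for caching traffic comes down to a count of nodes near the boundary of one square and a threshold argument on a shallow tree. The factor $R^{2-\alpha/2}$ in \eqref{eq:piece} identifies the range of validity: the tree describes the whole caching capacity region, up to $n^{o(1)}$, exactly when $\alpha\geq4$. For $2<\alpha<4$, any such description must account for beamforming from distant caches. We leave the problem of finding one open.

\end{document}
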